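\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sm}{\setminus}
\newcommand{\xvar}[2]{x_{#1}^{(#2)}}
\newcommand{\dvar}[2]{d_{#1}^{(#2)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\condns}[2]{\substack{#1 \\ #2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Positive factorizations of spanning tree enumerators]
{Positive factorizations of spanning tree enumerators of product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Martin and Reiner that their weighted spanning tree
enumerator of a Cartesian product of complete graphs still has non-negative
coefficients after its linear factors are removed. In fact we find all of its
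irreducible factors and show that each has non-negative coefficients. We do the
same for the spanning trees and rooted forests of any product of connected graphs
with indeterminate edge and vertex weights.
\end{abstract}

\maketitle

\section{Introduction}

By the Cayley-Pr\"ufer Theorem, the spanning trees of the complete graph $K_n$,
counted by degree sequence, have the generating function
$x_1\cdots x_n(x_1+\cdots+x_n)^{n-2}$. Martin and Reiner \cite{MR} studied how much
of this factorization survives in a Cartesian product
$K_{n_1}\times\cdots\times K_{n_r}$. Since a factor $K_1$ only contributes a
monomial, we assume throughout that all $n_i\ge2$.

Take variables $q_i$ and $\xvar{j}{i}$ for $i\in[r]$ and $j\in[n_i]$. To a vertex
$v=(v_1,\ldots,v_r)$ of the product attach the monomial
$x_v:=\prod_i\xvar{v_i}{i}$, and give an edge $\{u,v\}$ the weight $q_ix_ux_v$,
where $i$ is the coordinate in which $u$ and $v$ differ. Let
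$f_{n_1,\ldots,n_r}(q,x)$ be the sum, over all spanning trees, of the product of the
edge weights. Put
$$
N:=n_1\cdots n_r,\qquad
\sigma_i:=\xvar{1}{i}+\cdots+\xvar{n_i}{i},\qquad
\pi_i:=\xvar{1}{i}\cdots\xvar{n_i}{i}.
$$
Martin and Reiner proved that $f_{n_1,\ldots,n_r}$ is divisible by
$q_i^{n_i-1}\pi_i^{N/n_i}\sigma_i^{n_i-2}$ for every $i$ \cite[Theorem~2]{MR}, and
proposed the following.

\vskip .1in
\noindent
{\bf Martin-Reiner Conjecture.}
{\it No coefficient of the polynomial
$$
f_{n_1,\ldots,n_r}(q,x)\Big/\prod_{i=1}^r q_i^{n_i-1}\pi_i^{N/n_i}\sigma_i^{n_i-2}
$$
is negative.}
\vskip .1in

We prove this by factoring the quotient completely. Define a multiset $\Lambda_i$ of
$n_i-1$ algebraic functions of the $\xvar{j}{i}$ by
\begin{equation}\label{complete-roots}
\prod_{\lambda\in\Lambda_i}(s+\lambda)
=\sum_{j=1}^{n_i}\frac{\xvar{j}{i}}{\sigma_i}
\prod_{l\ne j}\left(s+\frac{\sigma_i}{\xvar{l}{i}}\right).
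\end{equation}
For $A\subset[r]$ let $m_A:=\prod_{i\in A}(n_i-1)$, so that $m_\emptyset=1$, and let
\begin{equation}\label{Phi}
\Phi_A(t):=\prod_{(\lambda_i)\,\in\,\prod_{i\in A}\Lambda_i}
\left(t+\sum_{i\in A}q_i\lambda_i\right).
\end{equation}
Finally, set $Q_A:=\Phi_A(0)\prod_{i\in A}\pi_i^{m_{A\sm i}}$.

\begin{theorem}\label{complete-theorem}
One has
\begin{equation}\label{complete-factorization}
f_{n_1,\ldots,n_r}(q,x)=\prod_{i=1}^r q_i^{n_i-1}\pi_i^{N/n_i}\sigma_i^{n_i-2}
\prod_{\condns{A\subset[r]}{|A|\ge2}}Q_A .
\end{equation}
Each $Q_A$ with $|A|\ge2$ is a polynomial with non-negative integer coefficients, and
is irreducible over $\CC$. In particular, the Martin-Reiner Conjecture is true.
\end{theorem}

Thus the exponents in \cite[Theorem~2]{MR} are the best possible, and the quotient
has exactly $2^r-r-1$ irreducible factors. It was suggested in \cite{MR}, on
empirical grounds, that the quotient does not factor in general; this is correct for
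$r=2$ but not for $r\ge3$. When $n_i=2$, the only member of $\Lambda_i$ is
$\xvar{1}{i}/\xvar{2}{i}+\xvar{2}{i}/\xvar{1}{i}$, so
\eqref{complete-factorization} contains the formula for the cube
\cite[Theorem~3]{MR}.

Neither the completeness of the factors nor the special form of the weights is
needed. Let $G_i$ be any connected loopless graph on $[n_i]$, with an indeterminate
$w_e$ on each edge $e$ and an indeterminate $\dvar{j}{i}$ on each vertex $j$. In
$G=G_1\times\cdots\times G_r$, give the vertex $v$, and the copy through $v$ of an
edge $e$ of $G_i$, the respective weights
$$
d_v:=\prod_{h}\dvar{v_h}{h}\qquad\text{and}\qquad
q_i\,w_e\prod_{h\ne i}\dvar{v_h}{h}.
$$
The earlier weighting is the case
\begin{equation}\label{substitute}
G_i=K_{n_i},\qquad w_{\{j,l\}}=\xvar{j}{i}\xvar{l}{i},\qquad
\dvar{j}{i}=\bigl(\xvar{j}{i}\bigr)^2 .
\end{equation}
For a weighted graph $H$, let $\tau(H)$ be the edge-weighted spanning tree
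enumerator. Let $F_H(t)$ be the edge-weighted enumerator of spanning forests with one
root in each component, where a root $v$ contributes a factor $td_v$. With
$\delta_i:=\dvar{1}{i}\cdots\dvar{n_i}{i}$, define $p_i$ and $\Lambda_i$ in this
generality by
\begin{equation}\label{general-roots}
p_i(s):=\frac{F_{G_i}(s)}{\delta_i\,s}=\prod_{\lambda\in\Lambda_i}(s+\lambda).
\end{equation}
We will see that this becomes \eqref{complete-roots} under \eqref{substitute}. Define
$\Phi_A(t)$ by \eqref{Phi}, and set
$P_A(t):=\Phi_A(t)\prod_{i\in A}\delta_i^{m_{A\sm i}}$.

\begin{theorem}\label{general-theorem}
One has
\begin{equation}\label{general-factorization}
F_G(t)=t\prod_{\emptyset\ne A\subset[r]}P_A(t),\qquad
\tau(G)=\prod_{i=1}^r q_i^{n_i-1}\tau(G_i)
\prod_{\condns{A\subset[r]}{|A|\ge2}}P_A(0).
\end{equation}
Each $P_A(t)$ with $A\ne\emptyset$, and each $P_A(0)$ with $|A|\ge2$, is a polynomial
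with non-negative integer coefficients, and is irreducible over $\CC$.

Moreover, if $P_A(t)=\sum_k a_kt^{m_A-k}$, then every minor of the Toeplitz matrix
$(a_{l-k})_{k,l\ge0}$ has non-negative coefficients. In particular, so does
$a_k^2-a_{k-1}a_{k+1}$.
\end{theorem}

The identities \eqref{general-factorization} are the easy part. They come from the
additivity of Laplacian eigenvalues, which Bernardi \cite[\S4]{Bernardi} used in the
same way for products of weighted digraphs. What is new is the positivity and the
irreducibility of the factors.

The closest earlier positivity results concern covering graphs. The tree enumerator
of a cover, divided by that of its base, has non-negative coefficients. This is due
to Cimasoni and Kassel \cite{CK} for graphs, and to Ju, Ni, Wang and Xiao \cite{JNWX}
for digraphs. The latter authors allow more general fibrations, and their theorem,
applied to the projection $G_1\times G_2\to G_1$, shows that the product
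$\Phi_{\{2\}}\Phi_{\{1,2\}}$ has non-negative coefficients. The conjecture, however,
requires dividing by the contributions of all the $G_i$ at once. We do this by
combining a Schur positivity theorem of Pragacz \cite{Pragacz} with a positivity
property of Schur functions of Laplacians, whose edge-weighted case appears in work
of Siegl \cite[\S5]{Siegl}.

For complete graphs, the irreducible factors are themselves tree enumerators, in a
higher dimension. Let $\Delta_A$ be the {\it complete colorful complex} studied in
\cite{Adin,ADKLM}. Its vertex set is the disjoint union of the $[n_i]$ for $i\in A$,
and its facets are the tuples $v\in\prod_{i\in A}[n_i]$; for these we write
$x_v=\prod_{i\in A}\xvar{v_i}{i}$. A {\it spanning tree} of $\Delta_A$ is a subcomplex
$\Upsilon$, obtained by deleting facets only, such that
$\tilde H_{|A|-1}(\Upsilon;\ZZ)=0$ and $\tilde H_{|A|-2}(\Upsilon;\ZZ)$ is finite.

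\begin{theorem}\label{colorful-theorem}
For $|A|\ge2$,
$$
Q_A=\prod_{i\in A}\left(\frac{\pi_i^2}{\sigma_i}\right)^{m_{A\sm i}}
\sum_{\Upsilon}\bigl|\tilde H_{|A|-2}(\Upsilon;\ZZ)\bigr|^2
\prod_{v\notin\Upsilon}
\left(\frac1{x_v}\sum_{i\in A}\frac{q_i\sigma_i}{\xvar{v_i}{i}}\right),
$$
where $\Upsilon$ runs over the spanning trees of $\Delta_A$ and $v$ over the deleted
facets.
\end{theorem}

When $|A|=2$ we cancel the denominators $\sigma_i$ explicitly, which gives a
subtraction-free counting formula (Proposition~\ref{counting}). We do not have such a
formula for $|A|\ge3$. We also leave open whether the positivity of $\Phi_A$ extends to
digraphs with independent arc weights; Section~\ref{general-section} ends with an
example showing that our method does not.

\section{Proof of the conjecture for two factors: the model}
\label{model-section}

In this section we derive the product formulas, and then settle the case $r=2$ of the
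conjecture by an argument that displays the main idea.

Let $H$ be a weighted graph. Write $D$ and $W$ for the diagonal matrices of its vertex
and edge weights, $B$ for the signed vertex-edge incidence matrix of any orientation,
and $L=BWB^T$ for the weighted Laplacian. We need Kirchhoff's theorem in the following
form. It is the usual weighted statement \cite[\S5.3]{Moon}, applied to $H$ with one
extra vertex that is joined to each $v$ by an edge of weight $td_v$.

\vskip .1in
\noindent
{\bf Matrix-Tree Theorem.}
{\it $F_H(t)=\det(tD+L)$.}
\vskip .1in

Let $D_i,L_i$ be these matrices for $G_i$, and put $M_i:=D_i^{-1}L_i$. Then
$\det(s+M_i)=s\,p_i(s)$, so the eigenvalues of $M_i$ are $0$ and the members of
$\Lambda_i$. Being symmetric in each $\Lambda_i$, the product $\Phi_A(t)$ is a
polynomial in $t$, the $q_i$ and the coefficients of the $p_i$. Its formation
therefore commutes with substitutions such as \eqref{substitute}.

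Given square matrices $U_1,\ldots,U_r$, we write $\hat U_i$ for the Kronecker product
that has $U_i$ in position $i$ and identity matrices in the other positions. By
triangularizing each $U_i$, one sees that the eigenvalues of $\sum_i\hat U_i$ are the
sums of one eigenvalue from each $U_i$.

\begin{proposition}\label{product-formulas}
The identities \eqref{general-factorization} hold. Under \eqref{substitute}, the
definitions \eqref{complete-roots} and \eqref{general-roots} agree, and
\eqref{complete-factorization} holds.
\end{proposition}

\begin{proof}
The matrices of $G$ are $D=D_1\otimes\cdots\otimes D_r$ and
$$
L=\sum_{i=1}^r D_1\otimes\cdots\otimes D_{i-1}\otimes q_iL_i\otimes
D_{i+1}\otimes\cdots\otimes D_r,
$$
so $D^{-1}L=\sum_iq_i\hat M_i$. Sort its eigenvalues according to the set $A$ of
positions in which a member of $\Lambda_i$ is used. This gives
$$
F_G(t)=\det D\cdot t\prod_{A\ne\emptyset}\Phi_A(t).
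$$
Since $\det D=\prod_i\delta_i^{N/n_i}$ and
\begin{equation}\label{exponents}
\sum_{A\ni i}m_{A\sm i}=N/n_i,
\end{equation}
the first identity in \eqref{general-factorization} follows. The coefficient of $t$ in
$F_G(t)$ is $\tau(G)\tr D=\tau(G)\prod_i\tr D_i$. For the same reason
\begin{equation}\label{constant-term}
\delta_i\,p_i(0)=\tau(G_i)\tr D_i,
\end{equation}
so $P_{\{i\}}(0)=q_i^{n_i-1}\tau(G_i)\tr D_i$. Comparing coefficients of $t$ gives the
second identity.

Now substitute \eqref{substitute}, and drop the index $i$. Let $x$ be the column
vector of the $x_j$, let $X$ be the corresponding diagonal matrix, and let $\one$ be
the all-ones vector. Then $L=\sigma X-xx^T$ and $M=\sigma X^{-1}-X^{-1}\one x^T$,
which is a diagonal matrix minus a matrix of rank one. Hence
$$
\frac{\det(s+M)}{\prod_l(s+\sigma/x_l)}
=1-\sum_j\frac1{s+\sigma/x_j}
=\sum_j\left(\frac{x_j}\sigma-\frac1{s+\sigma/x_j}\right)
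=s\sum_j\frac{x_j/\sigma}{s+\sigma/x_j},
$$
which is \eqref{complete-roots}. Finally, $\tau(G_i)$ becomes $\pi_i\sigma_i^{n_i-2}$
and $P_A(0)$ becomes $Q_A\prod_{i\in A}\pi_i^{m_{A\sm i}}$. Together with
\eqref{exponents}, this gives \eqref{complete-factorization}.
\end{proof}

For a partition $\nu$ and a square matrix $M$, let $s_\nu(M)$ denote the Schur
function $s_\nu$ evaluated at the eigenvalues of $M$. It is a polynomial in the
entries of $M$. A Schur function does not change when $0$ is adjoined to its
arguments, so
\begin{equation}\label{stability}
s_\nu(\Lambda_i)=s_\nu(M_i).
\end{equation}
This identity is what lets us discard the zero eigenvalues without losing positivity.

\begin{proof}[Proof of the conjecture for $r=2$]
By the dual Cauchy identity \cite[\S I.4, Example~5]{Macdonald} and
\eqref{stability},
$$
\Phi_{\{1,2\}}(0)=\sum_\nu q_1^{|\nu|}q_2^{|\nu^*|}\,s_\nu(M_1)\,s_{\nu^*}(M_2).
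$$
Here $\nu$ runs over the partitions inside the $(n_1-1)\times(n_2-1)$ rectangle, and
$\nu^*$ is the conjugate of the complement of $\nu$. By Lemma~\ref{squares} below,
each Schur function on the right has non-negative coefficients as a polynomial in the
$w_e$ and $1/\dvar{j}{i}$. The substitution \eqref{substitute} replaces these
variables by Laurent monomials. By Proposition~\ref{product-formulas}, the quotient in
the conjecture is the resulting Laurent polynomial times a monomial.
\end{proof}

The next lemma rests on the classical argument, going back to Schur, that immanants of
positive semidefinite matrices are non-negative. For $Z=I$ it is contained in
\cite[\S5]{Siegl}.

\begin{lemma}\label{squares}
Let $B$ be a real $n\times m$ matrix, and let $Z$ and $W$ be diagonal matrices with
indeterminate entries $z_1,\ldots,z_n$ and $w_1,\ldots,w_m$. Then for every partition
$\nu$, the polynomial $s_\nu(ZBWB^T)$ has non-negative coefficients.
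\end{lemma}

\begin{proof}
Let $k=|\nu|$, and let $\chi^\nu$ be the irreducible character of $\mathfrak S_k$
indexed by $\nu$. The group $\mathfrak S_k$ permutes the factors of
$(\CC^n)^{\otimes k}$, and the central idempotent
$$
\Pi_\nu:=\frac{\chi^\nu(1)}{k!}\sum_{g\in\mathfrak S_k}\chi^\nu(g)\,g
$$
acts there by a real symmetric matrix that commutes with $M^{\otimes k}$ for every
$n\times n$ matrix $M$. The trace of $gM^{\otimes k}$ is the power sum symmetric
function of the eigenvalues of $M$ indexed by the cycle type of $g$. Thus Frobenius'
formula \cite[\S I.7]{Macdonald} gives
\begin{equation}\label{frobenius}
\chi^\nu(1)\,s_\nu(M)=\tr\bigl(\Pi_\nu M^{\otimes k}\bigr)
=\tr\bigl(\Pi_\nu M^{\otimes k}\Pi_\nu\bigr).
\end{equation}
Take $M=ZBWB^T$, and let $C$ be the real matrix $\Pi_\nu B^{\otimes k}$. The
right-hand side of \eqref{frobenius} becomes
\[
\tr\bigl(Z^{\otimes k}\,C\,W^{\otimes k}\,C^T\bigr)
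=\sum_{a\in[n]^k}\ \sum_{b\in[m]^k}
C_{ab}^2\;z_{a_1}\cdots z_{a_k}\,w_{b_1}\cdots w_{b_k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{complete-theorem}}
\label{complete-section}

In view of Proposition~\ref{product-formulas}, the part of the theorem still to be
proved is the following.

\vskip .1in
\noindent
{\bf Theorem~\ref{complete-theorem}.}
{\it For $|A|\ge2$, the factor $Q_A$ is a polynomial with non-negative integer
coefficients, and is irreducible over $\CC$.}
\vskip .1in

We first set up positivity and irreducibility in enough generality to serve for
Theorem~\ref{general-theorem} as well. The dual Cauchy identity is replaced by the
next lemma. It is a special case of a theorem of Pragacz
\cite[Corollary~7.2]{Pragacz}, who derived it from the Fulton-Lazarsfeld theory of
ample vector bundles; see also \cite[Theorem~6]{BBT}. We include a short direct proof.

\begin{lemma}\label{pragacz}
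Let $Y_1,\ldots,Y_r$ be disjoint finite non-empty sets of variables, and let $\kappa$
be a partition. Then in the expansion
$$
s_\kappa\bigl(\{y_1+\cdots+y_r: y_i\in Y_i\}\bigr)
=\sum_{\nu=(\nu_1,\ldots,\nu_r)}c_\nu\,s_{\nu_1}(Y_1)\cdots s_{\nu_r}(Y_r),
$$
where $\nu_i$ runs over partitions with at most $|Y_i|$ parts, all $c_\nu$ are
non-negative.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the product of the unitary groups of sizes $|Y_1|,\ldots,|Y_r|$,
with its Haar probability measure. The functions
$\psi_\nu(U):=\prod_is_{\nu_i}(U_i)$ of $U=(U_1,\ldots,U_r)$ are distinct irreducible
characters of $\mathcal U$, and
$$
\varphi(U):=s_\kappa\bigl(\hat U_1+\cdots+\hat U_r\bigr)=\sum_\nu c_\nu\psi_\nu(U).
$$
By Schur orthogonality, $\int\psi_{\nu'}(UV^{-1})\psi_\nu(V)\,dV$ equals
$\psi_\nu(U)/\psi_\nu(1)$ if $\nu'=\nu$, and vanishes otherwise. Therefore
\begin{equation}\label{haar}
\frac{c_\nu}{\psi_\nu(1)}
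=\iint\overline{\psi_\nu(U)}\,\psi_\nu(V)\,\varphi(UV^{-1})\,dU\,dV .
\end{equation}
Form the block row $E(U):=\begin{bmatrix}\hat U_1&\cdots&\hat U_r\end{bmatrix}$, so
that $E(U)E(V)^*=\sum_i\hat U_i\hat V_i^{-1}$. With
$C(U):=\Pi_\kappa E(U)^{\otimes|\kappa|}$, equation \eqref{frobenius} gives
$$
\chi^\kappa(1)\,\varphi(UV^{-1})=\tr\bigl(C(U)C(V)^*\bigr).
$$
Hence the right-hand side of \eqref{haar} equals $\tr(JJ^*)/\chi^\kappa(1)\ge0$, where
$J:=\int\overline{\psi_\nu(U)}\,C(U)\,dU$.
\end{proof}

\begin{proposition}\label{positivity}
In the setting of Theorem~\ref{general-theorem}, let $\Sigma_A$ be the multiset of the
$m_A$ linear forms $t+\sum_{i\in A}q_i\lambda_i$ in \eqref{Phi}. For every partition
$\kappa$, the function $s_\kappa(\Sigma_A)$ is a polynomial with non-negative
coefficients in $t$, the $q_i$, the $w_e$ and the $1/\dvar{j}{i}$. In particular, so
is $\Phi_A(t)$.
\end{proposition}

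\begin{proof}
Specialize the alphabets in Lemma~\ref{pragacz} to $\{t\}$ and the $q_i\Lambda_i$ for
$i\in A$. By \eqref{stability}, this writes $s_\kappa(\Sigma_A)$ as a non-negative
combination of products
$$
t^k\prod_{i\in A}q_i^{|\nu_i|}s_{\nu_i}(M_i).
$$
Lemma~\ref{squares} applies to each $M_i$, with $Z=D_i^{-1}$. For the last assertion,
take $\kappa=(1^{m_A})$.
\end{proof}

\begin{lemma}\label{irreducibility}
Let $A\ne\emptyset$, and let $y$ be a disjoint union of finite sets of variables
$y^{(i)}$ for $i\in A$. For each $i\in A$, let $\mu_i$ be a monomial in $y^{(i)}$, and
let $p_i(s)=\prod_{\lambda\in\Lambda_i}(s+\lambda)$ be a polynomial of degree
$n_i-1\ge1$ over $\QQ(y^{(i)})$. Suppose that
\begin{enumerate}
\item[(a)] $\mu_ip_i(s)$ lies in $\ZZ[y^{(i)},s]$, and $c_i:=\mu_ip_i(0)$ is non-zero
and coprime to $\mu_i$;
\item[(b)] the sum of the members of $\Lambda_i$ is non-zero;
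\item[(c)] $p_i$ is irreducible over the rational function field $\Bbbk(y^{(i)})$, for
every field $\Bbbk\supset\CC$.
\end{enumerate}
Then $R(t):=\Phi_A(t)\prod_{i\in A}\mu_i^{m_{A\sm i}}$ lies in $\ZZ[t,q,y]$ and is
irreducible over $\CC$. If $|A|\ge2$, then $R(0)$ is also irreducible over $\CC$.
\end{lemma}

\begin{proof}
The expression \eqref{Phi} is symmetric in the members of $\Lambda_i$, and has degree
$m_{A\sm i}$ in each of them. It is therefore an integer polynomial in $t$, $q$ and
the coefficients of the $p_i$, whose total degree in the coefficients of $p_i$ is at
most $m_{A\sm i}$. By (a), $R(t)\in\ZZ[t,q,y]$. By Gauss' Lemma, it remains to show
that $R(t)$ and $R(0)$ are irreducible over $K:=\CC(y)$ and have no prime factor in
$\CC[y]$.

\underline{First}, the automorphisms of the algebraic closure $\bar K$ over $K$ act
transitively on $\prod_{i\in A}\Lambda_i$. Indeed, let $\Bbbk_i\subset\bar K$ be the
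algebraic closure of $\CC(y^{(h)}:h\ne i)$. It contains $\Lambda_h$ for all $h\ne i$,
and the variables $y^{(i)}$ are algebraically independent over it. By (c), the members
of $\Lambda_i$ are distinct, and the automorphisms of $\bar K$ over
$\Bbbk_i(y^{(i)})$ permute them transitively. So a tuple can be changed arbitrarily,
one coordinate at a time.

\underline{Second}, distinct tuples give non-proportional linear forms in
\eqref{Phi}. This is clear when $t$ is present. Suppose that $t=0$, that $|A|\ge2$, and
that $\lambda_i'=c\lambda_i$ for all $i\in A$. By (a), no $\Lambda_i$ contains $0$.
Choose $i\ne h$ in $A$, so that $c=\lambda'_h/\lambda_h$ is a non-zero element of
$\Bbbk_i$. Applying the automorphisms over $\Bbbk_i(y^{(i)})$ to the relation
$c\lambda_i\in\Lambda_i$, we get $c\Lambda_i=\Lambda_i$. Summing and using (b) gives
$c=1$.

A non-constant divisor of $R(t)$ in $K[t,q]$, or of $R(0)$ in $K[q]$, is divisible
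over $\bar K$ by one of the linear forms. By the first step it is divisible by each of
them, and by the second it is divisible by their product. This proves irreducibility
over $K$.

\underline{Third}, suppose that a prime $\omega\in\CC[y]$ divides $R(t)$, or that
$|A|\ge2$ and $\omega$ divides $R(0)$. For each $i\in A$ it then divides the
coefficient of $q_i^{m_A}$, which is
\begin{equation}\label{extreme}
c_i^{m_{A\sm i}}\prod_{h\in A\sm i}\mu_h^{m_{A\sm h}}.
\end{equation}
By (a) this coefficient is coprime to $\mu_i$. So $\omega$ divides none of the
$\mu_i$, and hence divides all of the $c_i$. If $|A|\ge2$ this is impossible, because
the $c_i$ are non-zero polynomials in disjoint sets of variables. If $A=\{i\}$ it is
impossible because $\omega$ must divide the leading coefficient $\mu_i$ of $R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete-theorem}]
By Proposition~\ref{positivity} and the substitution \eqref{substitute}, $Q_A$ is a
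Laurent polynomial with non-negative coefficients. It therefore suffices to check the
hypotheses of Lemma~\ref{irreducibility} for the polynomials \eqref{complete-roots},
with $\mu_i=\pi_i$. Dropping the index $i$, we have
$$
\pi\,p(s)=\frac1\sigma\sum_{j=1}^nx_j^2\prod_{l\ne j}(sx_l+\sigma).
$$
The coefficient of $s^{n-1}$ here is $\pi$. The lower coefficients are integer
polynomials as well, since each of their terms contains a factor $\sigma$ that cancels
the denominator. The constant term is
\begin{equation}\label{c-complete}
c=\sigma^{n-2}(x_1^2+\cdots+x_n^2),
\end{equation}
which is coprime to $\pi$. This proves (a). Condition (b) holds because
$\tr M=\sum_{j\ne l}x_l/x_j$.

For (c), we claim that
$$
g_n(y_1,\ldots,y_n):=\sum_{j=1}^ny_j^2\prod_{l\ne j}(1+y_l)
$$
is irreducible in $\Bbbk[y_1,\ldots,y_n]$ for $n\ge2$. Write $g_n=ay_1^2+by_1+b$,
where $a=\prod_{l>1}(1+y_l)$ and $b=g_{n-1}(y_2,\ldots,y_n)$. Setting $y_l=-1$ turns
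$b$ into $\prod_{j\ne1,l}(1+y_j)\ne0$, so $a$ and $b$ are coprime. Setting
$y_3=\cdots=y_n=0$ turns the discriminant $b^2-4ab$ into $y_2^2(y_2^2-4y_2-4)$, which
is not a square. Hence the discriminant is not a square in $\Bbbk[y_2,\ldots,y_n]$,
nor in its fraction field, and the claim follows.

Now put $s=\sigma u$. Then $\pi\,p(\sigma u)=\sigma^{n-2}\theta$, where
$$
\theta:=u^{-2}g_n(ux_1,\ldots,ux_n)\in\Bbbk[u,x].
$$
Since $x_j\mapsto ux_j$ is an automorphism of $\Bbbk[u,u^{-1},x]$, the element
$\theta$ is irreducible in that ring. It is not divisible by $u$, so it is irreducible
in $\Bbbk[u,x]$. It has positive degree in $u$, so it is irreducible in $\Bbbk(x)[u]$.
This proves (c).
\end{proof}

The proof also explains the observation in \cite{MR} that the coefficients of extreme
monomials in the $q_i$ factor nicely. By \eqref{extreme}, the Newton polytope of $Q_A$
in the $q_i$ is the simplex whose vertices correspond to the $q_i^{m_A}$ for $i\in A$.
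The coefficient at a vertex of the Newton polytope of a product is a product of such
coefficients of the factors. By \eqref{extreme} and \eqref{c-complete}, each of these
coefficients of $f_{n_1,\ldots,n_r}$ is thus a monomial times powers of the $\sigma_i$
and of the quadrics $\sum_j\bigl(\xvar{j}{i}\bigr)^2$.

\section{Proof of Theorem~\ref{general-theorem}}
\label{general-section}

The identities \eqref{general-factorization} were established in
Proposition~\ref{product-formulas}, which leaves the following assertions.

\vskip .1in
\noindent
{\bf Theorem~\ref{general-theorem}.}
{\it Each $P_A(t)$ with $A\ne\emptyset$, and each $P_A(0)$ with $|A|\ge2$, is a
polynomial with non-negative integer coefficients, and is irreducible over $\CC$. If
$P_A(t)=\sum_ka_kt^{m_A-k}$, then every minor of $(a_{l-k})_{k,l\ge0}$ has
non-negative coefficients.}

\begin{proof}
We apply Lemma~\ref{irreducibility} with $\mu_i=\delta_i$, taking for $y^{(i)}$ the
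edge and vertex variables of $G_i$. Condition (a) follows from \eqref{general-roots}
and \eqref{constant-term}, since $G_i$ is connected and $n_i\ge2$. Drop the index $i$
and write $z_j:=1/d_j$. Condition (b) holds because
\begin{equation}\label{trace}
\tr M=\sum_{e=\{j,l\}}w_e(z_j+z_l).
\end{equation}

For (c), note from \eqref{general-roots} that $p(s)$ is a polynomial in $s,z,w$ that is
monic in $s$ and has degree at most one in each $z_j$ and each $w_e$. If it is
reducible over $\Bbbk(z,w)$, then by Gauss' Lemma $p=p'p''$, where
$p',p''\in\Bbbk[z,w][s]$ are monic of positive degree. No $z_j$ or $w_e$ can occur in
both factors. The second-highest coefficients of $p'$ and $p''$ add up to
\eqref{trace}, so for each edge $e=\{j,l\}$ the three variables $w_e,z_j,z_l$ occur in
the same factor. As the graph is connected, all these variables occur in one factor,
say $p'$, and $p''\in\Bbbk[s]$. Setting all $w_e=0$ shows that $p''$ divides
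$s^{n-1}$. But then $p(0)=0$, contradicting (a).

The lemma now gives integrality and irreducibility, and Proposition~\ref{positivity}
gives non-negativity. Finally, up to a monomial independent of $k$, the coefficient
$a_k$ is the $k^{th}$ elementary symmetric function of $\Sigma_A$ at $t=0$. Every minor
of the Toeplitz matrix of elementary symmetric functions is zero or a skew Schur
function, and hence is a non-negative combination of Schur functions
\cite[\S\S I.5, I.9]{Macdonald}. So the last assertion also follows from
Proposition~\ref{positivity}.
\end{proof}

The remaining factors $\tau(G_i)$ in \eqref{general-factorization} have degree at most
one in each variable. Their irreducible factors therefore use disjoint sets of
variables, so no cancellation occurs when they are multiplied. Consequently {\it
every} divisor of $\tau(G)$ or of $F_G(t)$ is a scalar multiple of a polynomial with
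non-negative coefficients.

The matrix $M_i$ is the Laplacian of the digraph in which the arc leaving $j$ along
$e$ has weight $w_e/\dvar{j}{i}$. One can define $\Phi_A$ in the same way for digraphs
with independent arc weights, but the analogue of Lemma~\ref{squares} is then false.
For a directed triangle with weights $a,b,c$, one has $p(s)=s^2+e_1s+e_2$ with
$e_1=a+b+c$ and $e_2=ab+bc+ca$. The coefficient of $a^2bc$ in
$$
s_{(4)}(\Lambda)=e_1^4-3e_1^2e_2+e_2^2
$$
is $12-15+2=-1$. We know of no digraphs for which $\Phi_A$ itself has a negative
coefficient.

\section{Proof of Theorem~\ref{colorful-theorem}}
\label{colorful-section}

We return to the weights \eqref{substitute}. For a facet $v$ of $\Delta_A$, abbreviate
$$
\Omega_v:=\frac1{x_v}\sum_{i\in A}\frac{q_i\sigma_i}{\xvar{v_i}{i}} .
$$
In terms of $\Phi_A$, the theorem reads as follows.

\vskip .1in
\noindent
{\bf Theorem~\ref{colorful-theorem}.}
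{\it For $|A|\ge2$,
$$
\Phi_A(0)\prod_{i\in A}\left(\frac{\sigma_i}{\pi_i}\right)^{m_{A\sm i}}
=\sum_\Upsilon\bigl|\tilde H_{|A|-2}(\Upsilon;\ZZ)\bigr|^2
\prod_{v\notin\Upsilon}\Omega_v .
$$}

\begin{proof}
Consider first one factor, in the notation of the proof of
Proposition~\ref{product-formulas}. Let $C$ be the $n\times(n-1)$ matrix with columns
$\epsilon_j-\epsilon_n$ for $j<n$, where the $\epsilon_j$ are the standard basis
vectors. Put $\Gamma:=C^TX^{-1}C$. This is the diagonal matrix with entries
$1/x_1,\ldots,1/x_{n-1}$ plus $1/x_n$ times the all-ones matrix, so
$\det\Gamma=\sigma/\pi$. We claim that
$$
L=\sigma X-xx^T=\sigma\,C\,\Gamma^{-1}C^T .
$$
Indeed, both matrices kill $\one$ and send $X^{-1}C$ to $\sigma C$. The columns of
$X^{-1}C$ together with $\one$ form a basis, because the former are independent and
killed by $x^T$, while $x^T\one=\sigma\ne0$.

Thus $M=(\sigma X^{-2}C)(\Gamma^{-1}C^T)$. Reversing the order of the two factors
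shows that $\Lambda$ is the spectrum of the $(n-1)\times(n-1)$ matrix
$T:=\Gamma^{-1}C^T(\sigma X^{-2})C$.

Restoring the indices, we obtain $\Phi_A(0)=\det\sum_{i\in A}q_i\hat T_i$. Let
$\Gamma_A$ and $C_A$ be the Kronecker products of the $\Gamma_i$ and of the $C_i$ over
$i\in A$, and let $\Omega$ be the diagonal matrix with entries $\Omega_v$. Then
$$
\Gamma_A\sum_{i\in A}q_i\hat T_i=C_A^T\,\Omega\,C_A,\qquad
\det\Gamma_A=\prod_{i\in A}(\sigma_i/\pi_i)^{m_{A\sm i}}.
$$
By the Binet-Cauchy formula, the left-hand side of the theorem equals
$$
\sum_S(\det C_{A,S})^2\prod_{v\in S}\Omega_v,
$$
where $S$ runs over the sets of $m_A$ facets and $C_{A,S}$ consists of the rows of
$C_A$ indexed by $S$.

These minors are identified by the homological argument of Kalai \cite{Kalai} and Adin
\cite{Adin}. Up to a shift in degree, the augmented chain complex of $\Delta_A$ is the
tensor product of the complexes $\ZZ^{n_i}\to\ZZ$ given by summing coordinates. By the
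K\"unneth formula, its homology is concentrated in the top degree $|A|-1$, where the
columns of $C_A$ form a $\ZZ$-basis. If $\Upsilon$ is obtained by deleting any set $S$
of facets, then the exact sequence of the pair $(\Delta_A,\Upsilon)$ is
$$
0\to\tilde H_{|A|-1}(\Upsilon;\ZZ)\to\ZZ^{m_A}
\xrightarrow{\;C_{A,S}\;}\ZZ^S\to\tilde H_{|A|-2}(\Upsilon;\ZZ)\to0 .
$$
So $\Upsilon$ is a spanning tree exactly when $C_{A,S}$ is square and non-singular, and
in that case $|\det C_{A,S}|=|\tilde H_{|A|-2}(\Upsilon;\ZZ)|$.
\end{proof}

Now let $A=\{1,2\}$, so that $\Delta_A$ is the complete bipartite graph $K_{n_1,n_2}$
and there is no torsion. Write $x_j$ and $y_l$ for $\xvar{j}{1}$ and $\xvar{l}{2}$. For
$J\subset[n_2]$, a {\it labelling} $\phi$ of $[n_1]\times J$ assigns $0$, $1$ or $2$ to
each edge $(j,l)$ with $l\in J$. Its weight $\wt(\phi)$ is the product over these edges
of $x_jy_l$, $1/x_j$ or $1/y_l$, respectively.

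\begin{proposition}\label{counting}
Let $k_1+k_2=(n_1-1)(n_2-1)$, and write the coefficient of $q_1^{k_1}q_2^{k_2}$ in
$Q_{\{1,2\}}$ as $\pi_1^{n_2-2}\pi_2^{n_1-2}\gamma$. Then
\begin{equation}\label{count-one}
\gamma=\sigma_1^{k_1-n_2+1}\sigma_2^{k_2-n_1+1}\sum_\phi\wt(\phi),
\end{equation}
summed over the labellings of $[n_1]\times[n_2]$ that have $k_1$ ones and whose zeros
form a spanning tree. If $k_1<n_2$, then also
\begin{equation}\label{count-two}
\gamma=\sigma_2^{k_2-n_1+1}\sum_{J,\phi}\sigma_1^{k_1-|J|}\wt(\phi)\;
\xi_1\cdots\xi_c\,\Bigl(\sum_{l\notin J}y_l^2\Bigr)^{c-1}
\prod_{l\notin J}y_l^{2-n_1}.
\end{equation}
Here $J\subset[n_2]$, and $\phi$ runs over the labellings of $[n_1]\times J$ with $k_1$
ones in which every $l\in J$ meets both a zero and a one, and the zeros form a forest
on $[n_1]\sqcup J$. The number of components of this forest is $c$, and
$\xi_1,\ldots,\xi_c$ are the sums of the $x_j$ over its components.
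\end{proposition}

\begin{proof}
To get \eqref{count-one}, expand the products in Theorem~\ref{colorful-theorem}. Label
the edges of $\Upsilon$ by $0$, label every other edge by the index of the $q_i$ chosen
there, and use $\prod_{j,l}x_jy_l=\pi_1^{n_2}\pi_2^{n_1}$.

For \eqref{count-two}, group the labellings in \eqref{count-one} according to the set
$J$ of vertices $l$ that meet a one, and the restriction $\phi$ to $[n_1]\times J$.
Note that $|J|\le k_1<n_2$. The remaining edges are labelled $0$ or $2$. The only
condition on them is that the zeros form a spanning tree of $K_{c,\,n_2-|J|}$ once the
components of the forest of $\phi$ are contracted. Changing the label of $(j,l)$ from
$2$ to $0$ multiplies the weight by $x_jy_l^2$. So the total weight of the remaining
labels is $\prod_{l\notin J}y_l^{-n_1}$ times the degree enumerator of the spanning
trees of $K_{c,\,n_2-|J|}$, evaluated at the vertex variables $\xi_1,\ldots,\xi_c$ and
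$y_l^2$ for $l\notin J$. By the bipartite Cayley-Pr\"ufer formula (see, e.g.,
\cite[Theorem~1.2]{ADKLM}), this enumerator is
$$
\xi_1\cdots\xi_c\;\Bigl(\prod_{l\notin J}y_l^2\Bigr)\,
(\xi_1+\cdots+\xi_c)^{n_2-|J|-1}\Bigl(\sum_{l\notin J}y_l^2\Bigr)^{c-1}.
$$
Since $\xi_1+\cdots+\xi_c=\sigma_1$, this gives \eqref{count-two}.
\end{proof}

The exponents of $\sigma_1$ and $\sigma_2$ in \eqref{count-one} add up to
$(n_1-2)(n_2-2)-1\ge-1$, so at most one of them is negative. If one is, we may assume
by symmetry that it is the first. Then \eqref{count-two} applies, and it contains no
negative power of $\sigma_1$ or $\sigma_2$. Hence in every case
Proposition~\ref{counting} expresses the coefficients of $Q_{\{1,2\}}$ without any
cancellation.

\end{document}
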